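\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ret}{\mathscr{R}}
\newcommand{\Cycl}{\mathrm{Cycl}}
\newcommand{\Id}{\mathrm{Id}}

\title{\bf An elementary proof of the cyclicity theorem\\ for Kolmogorov polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider families of polynomial systems $\dot x=xf(x,y;\mu)$, $\dot y=yg(x,y;\mu)$ for which the boundary of the first quadrant, in the Poincar\'e disc, is a polycycle with three hyperbolic saddles. Mar\'{\i}n and Villadelprat bounded its cyclicity from above and from below in terms of three explicit functions of $\mu$, by means of their general theory of asymptotic expansions of the Dulac map. We give a short, self-contained proof of their theorem. It rests on a change of variables that makes the passage near a saddle a regular problem, on an explicit approximate first integral, and on Taylor's formula. We also correct a misprint in the hypothesis of the last two assertions of the theorem, and show with an example that the correction is necessary.
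\end{abstract}

\section{Introduction and main results}

This paper is motivated by a theorem of Mar\'{\i}n and Villadelprat \cite[Theorem A]{MV22} on the limit cycles that bifurcate from the boundary of the first quadrant in a Kolmogorov system. They found three functions $d_1,d_2,d_3$ of the parameters that govern this bifurcation in the way that Lyapunov quantities govern the bifurcation from a focus. Their proof takes the expansion of the Dulac map of a saddle, together with its coefficients and the calculus of its remainders, from the three papers \cite{MVa,MVb,MVc}. Our aim is to prove the theorem directly, using only basic facts about ordinary differential equations.

\begin{defi}
Let $\Gamma$ be a polycycle of the member $X_{\mu_0}$ of a family $\{X_\mu\}$ of vector fields on the sphere. Its \emph{cyclicity} $\Cycl(\Gamma,\mu_0)$ is the least $k$ for which there is $\varepsilon>0$ such that, whenever $\|\mu-\mu_0\|<\varepsilon$, at most $k$ limit cycles of $X_\mu$ lie within Hausdorff distance $\varepsilon$ of $\Gamma$. It is infinite if there is no such $k$.
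\end{defi}

The family under study is
\begin{equation}\label{kol}
 X_\mu=xf(x,y;\mu)\,\partial_x+yg(x,y;\mu)\,\partial_y,
\end{equation}
where $f,g$ are polynomials of degree $n$ in $(x,y)$ whose coefficients are analytic functions of $\mu$ in an open set $\Lambda\subset\R^N$. We write $f_n,g_n$ for their homogeneous parts of degree $n$ and usually omit $\mu$. For every $\mu\in\Lambda$ we assume:
\begin{enumerate}
\item[\bf H1] If $z>0$ then $f(z,0)>0$, $g(0,z)<0$ and $(f_n-g_n)(1,z)<0$.
\item[\bf H2] The quotients $\lambda_1=\frac{f_n}{g_n-f_n}(1,0)$, $\lambda_2=\frac{f_n-g_n}{g_n}(0,1)$ and $\lambda_3=-\frac gf(0,0)$ are defined and positive.
\end{enumerate}
In the Poincar\'e disc the boundary $\Gamma$ of the first quadrant is then a polycycle. Its vertices are the point $s_1$ at infinity on the $x$-axis, the point $s_2$ at infinity on the $y$-axis and the origin $s_3$. They are saddles with hyperbolicity ratios $\lambda_1,\lambda_2,\lambda_3$. We denote by $\Ret(\,\cdot\,;\mu)$ the return map along $\Gamma$.

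The rational functions
\[
\begin{array}{lll}
 h_{11}(z)=\frac{f-g}{f}(1/z,0),\quad& h_{21}(z)=\frac{g_n}{g_n-f_n}(z,1),\quad& h_{31}(z)=\frac gf(z,0),\\[6pt]
 h_{12}(z)=\frac{f_n}{f_n-g_n}(1,z),& h_{22}(z)=\frac{g-f}{g}(0,1/z),& h_{32}(z)=\frac fg(0,z)
\end{array}
\]
have no poles on $[0,1]$. Put
\[
 L_{ij}(u)=\exp\int_0^u\frac{h_{ij}(z)-h_{ij}(0)}{z}\,dz,
\]
\[
 M_1(u)=-\frac{L_{11}(u)}{u}\,\partial_2\Big(\frac gf\Big)(1/u,0),\qquad
 M_3(u)=L_{31}(u)\,\partial_2\Big(\frac gf\Big)(u,0).
\]
If $M$ is analytic on $[0,1]$ and $\alpha\in\R\setminus\Z_{\ge0}$, then $\hat M(\alpha,\cdot)$ denotes the only solution of
\begin{equation}\label{mellin}
 u\,\partial_u\hat M-\alpha\hat M=M
\end{equation}
that is smooth at $u=0$. For $0<\alpha<1$, the only case needed in the proof of Theorem~\ref{A}, an integration by parts shows that
\begin{equation}\label{mellin2}
 \hat M(\alpha,u)=-\frac{M(0)}{\alpha}+\int_0^1\big(M(uz)-M(0)\big)z^{-\alpha-1}\,dz .
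\end{equation}
With each $L_{ij}$ evaluated at $u=1$, the three functions of \cite{MV22} are
\begin{gather*}
 d_1=1-\lambda_1\lambda_2\lambda_3,\qquad
 d_2=\lambda_2\log\frac{L_{12}}{L_{21}}+\lambda_1\lambda_2\log\frac{L_{31}}{L_{11}}+\log\frac{L_{22}}{L_{32}},\\
 d_3=\hat M_3(\lambda_3,1)\,L_{11}-\hat M_1(1/\lambda_1,1)\,L_{31}.
\end{gather*}
The notion of independence in the following statement is recalled in Definition~\ref{indep}.

\begin{bigtheo}\label{A}
Let the family \eqref{kol} satisfy {\bf H1} and {\bf H2}, and let $\mu_0\in\Lambda$.
\begin{enumerate}[$(a)$]
\item If $d_1(\mu_0)\ne0$ then $\Cycl(\Gamma,\mu_0)=0$.
\item If $d_1$ vanishes and is independent at $\mu_0$, and $\Ret(\,\cdot\,;\mu_0)\not\equiv\Id$, then $\Cycl(\Gamma,\mu_0)\ge1$.
\item If $d_2(\mu_0)\ne0$ then $\Cycl(\Gamma,\mu_0)\le1$.
\item If $d_1,d_2$ vanish and are independent at $\mu_0$, and $\Ret(\,\cdot\,;\mu_0)\not\equiv\Id$, then $\Cycl(\Gamma,\mu_0)\ge2$.
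\end{enumerate}
Suppose in addition that $\lambda_1(\mu_0)>1>\lambda_3(\mu_0)$.
\begin{enumerate}[$(a)$]\setcounter{enumi}{4}
\item If $d_3(\mu_0)\ne0$ then $\Cycl(\Gamma,\mu_0)\le2$.
\item If $d_1,d_2,d_3$ vanish and are independent at $\mu_0$, and $\Ret(\,\cdot\,;\mu_0)\not\equiv\Id$, then $\Cycl(\Gamma,\mu_0)\ge3$.
\end{enumerate}
\end{bigtheo}

The additional hypothesis needs a comment. In the arXiv text of \cite{MV22}, to which our numbering refers, $(e)$ and $(f)$ are stated under the inequalities
\begin{equation}\label{printed}
 \lambda_1(\mu_0)<1,\qquad\lambda_2(\mu_0)>1,\qquad\lambda_3(\mu_0)>1 .
\end{equation}
This is a misprint. The proof given there rests on \cite[Theorem 2.6]{MV22}, which assumes $\lambda_1>1$, $\lambda_2>1$ and $\lambda_3<1$ at $\mu_0$. Theorem~\ref{A} covers that case and needs no condition on $\lambda_2$. Under \eqref{printed} both assertions are false as they stand (Proposition~\ref{counter}). They become true when $d_3$, which is computed along the $x$-axis, is replaced by its analogue along the line at infinity (Corollary~\ref{rot}).

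Let us describe the earlier work. For a fixed vector field with $d_1=0$, the linear part of the return map was computed by Gasull, Ma\~nosa and Ma\~nosas \cite{GMM}. Estimates for the leading term of the Dulac map that are uniform in the parameters go back to Mourtada \cite{Mou}. The expansion in Proposition~\ref{dulac} below, coefficients included, is due to Mar\'{\i}n and Villadelprat \cite{MVc}, in a more general form. Queiroz Arakaki and Santana \cite{QS} have extended Theorem~\ref{A} to persistent polycycles with any number of saddles, again on the basis of \cite{MVa,MVb,MVc}. We know of no earlier proof that avoids this theory.

What we contribute is a way of separating two tasks. In logarithmic polar coordinates the passage near a saddle is a regular equation on a fixed interval, and this gives crude bounds for all the derivatives of the Dulac map. An approximate first integral gives sharp estimates for its values only. Interpolation between the two gives sharp estimates for the derivatives. No normal form theorem, compensator, class of flat functions or derivative with respect to $\mu$ is needed.

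The ingredients have precedents. The logarithmic chart is Ilyashenko's standard tool \cite{Ily}. A double logarithmic chart is used by Ilyashenko, Kudryashov and Schurov \cite{IKS}, and rescaled logarithmic coordinates near the edges of a polytope by Alishah, Duarte and Peixe \cite{ADP}. Our approximate first integral amounts to the first steps of Dulac's reduction of a saddle \cite{Dul}, and the interpolation is a Landau--Kolmogorov inequality. The sections and charts are those of \cite{MV22}. As there, the final count of zeros uses Rolle's theorem (see \cite{Rou}) and successive changes of sign.

Section~\ref{proof} contains the whole proof of Theorem~\ref{A}. Section~\ref{appl} applies the theorem to the range \eqref{printed}.

\section{Proof of Theorem~\ref{A}}\label{proof}

Fix $\mu_0\in\Lambda$. All the estimates below hold for $t\ge T$ and $\mu$ in a compact neighbourhood $U$ of $\mu_0$, with constants independent of $t$ and $\mu$. We shall enlarge $T$ and shrink $U$ finitely many times without further notice.

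We begin with a single saddle. On the square $S=[0,1]^2$ consider
\begin{equation}\label{saddle}
 \dot x_1=x_1P(x_1,x_2),\quad \dot x_2=x_2Q(x_1,x_2),\qquad\text{with }P(z,0)>0>Q(0,z)\text{ for }z\in[0,1],
\end{equation}
where $P,Q$ are polynomials with coefficients analytic in $\mu$. Let $\lambda=-Q(0,0)/P(0,0)$.

\begin{lem}\label{pass}
The orbit of \eqref{saddle} starting at $(e^{-t},1)$ remains in $S$ until it reaches a point $(1,e^{-\delta(t)})$. This takes time $O(t)$, and along the way $x_1x_2\le e^{-ct}$ for a constant $c>0$. The function $\delta$ is continuous in $(t,\mu)$, analytic and increasing in $t$, and $\delta^{(j)}(t)=O(1)$ for each $j\ge1$.
\end{lem}

\begin{proof}
Take coordinates $(\theta,\sigma)\in[0,1]\times\R$ on $(0,1]^2\setminus\{(1,1)\}$ by setting
\[
 x_1=e^{-(1-\theta)\rho},\qquad x_2=e^{-\theta\rho},\qquad \rho=e^\sigma .
\]
The starting point is $(\theta,\sigma)=(0,\log t)$, the side $x_1=1$ is $\theta=1$, and \eqref{saddle} becomes
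\[
 \rho\,\dot\theta=W:=\theta P-(1-\theta)Q,\qquad \rho\,\dot\sigma=-(P+Q).
\]
We claim that $W$ has a positive lower bound for $\sigma$ large and $\mu$ near $\mu_0$. Indeed, consider a sequence along which $\sigma\to\infty$ and $\mu\to\mu_0$. Passing to a subsequence, we may suppose that $(x_1,x_2)$ converges and $\theta\to\theta_*$. If $\theta_*>0$ then $x_2\to0$, so $P$ has a positive limit. If $\theta_*<1$ then $x_1\to0$, so $-Q$ has a positive limit. Thus $W$ has a positive limit in every case, which proves the claim.

For large $\sigma$ the orbits are therefore the solutions of
\[
 \frac{d\sigma}{d\theta}=B(\theta,\sigma):=-\frac{P+Q}{W},\qquad 0\le\theta\le1 .
\]
Each $u=-\log x_i\ge0$ satisfies $\partial_\sigma u=u$. Hence $\partial_\sigma^jx_i$ is $e^{-u}$ times a polynomial in $u$, and so it is bounded. It follows that $B$ and each $\partial_\sigma^jB$ are bounded. In particular the solution with $\sigma(0)=\log t$ exists on $[0,1]$ and satisfies $\sigma(\theta)=\log t+O(1)$, that is, $ct\le\rho\le t/c$ for some $c>0$. This gives $x_1x_2=e^{-\rho}\le e^{-ct}$, and the time spent is $\int_0^1\rho\,W^{-1}d\theta=O(t)$.

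The map $\Phi:\sigma(0)\mapsto\sigma(1)$ is analytic and increasing, and depends continuously on $\mu$. The $j$th derivative $z_j$ of $\sigma(\theta)$ with respect to $\sigma(0)$ satisfies $dz_j/d\theta=(\partial_\sigma B)z_j+F_j$, where $F_1=0$ and $F_j$ is a polynomial in $z_1,\dots,z_{j-1}$ with bounded coefficients. By Gronwall's inequality and induction, $\Phi^{(j)}$ is bounded for each $j\ge1$. Since $\delta(t)=\exp\Phi(\log t)=O(t)$, we get $(t\partial_t)^j\delta=O(t)$ for all $j$. Hence $\delta^{(j)}=O(t^{1-j})$.
\end{proof}

To compute $\delta$, write $P/Q=p_0(x_2)+p_1(x_2)x_1+O(x_1^2)$ near the side $x_1=0$, and $q(x_1)=(Q/P)(x_1,0)$. Note that $p_0(0)=-1/\lambda$ and $q(0)=-\lambda$. Define
\[
 L_1(u)=\exp\int_0^u\Big(p_0(z)+\frac1\lambda\Big)\frac{dz}z,\qquad
 L_2(u)=\exp\int_0^u\big(q(z)+\lambda\big)\frac{dz}z,\qquad M=L_1p_1 .
\]

\begin{prop}\label{dulac}
Let $\gamma=\lambda\log L_1(1)-\log L_2(1)$. Then
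\[
 \delta(t)=\lambda t+\gamma+O\big(te^{-\min(1,\lambda)t}\big).
\]
If $\lambda(\mu_0)>1$ and $m(u)=\hat M(1/\lambda,u)/L_1(u)$, then
\[
 \delta(t)=\lambda t+\gamma+\lambda m(1)e^{-t}+O\big(te^{-\min(2,\lambda)t}\big).
\]
\end{prop}

\begin{proof}
The function
\[
 G=\lambda\log\frac{x_1}{L_1(x_2)}+\log\frac{x_2}{L_2(x_1)}
 \qquad\text{satisfies}\qquad
 \dot G=-q(x_1)P-\lambda p_0(x_2)Q .
\]
The right-hand side is smooth on $S$. It equals $-Q+Q=0$ on $x_2=0$ and $\lambda P-\lambda P=0$ on $x_1=0$, so $\dot G=O(x_1x_2)$. By Lemma~\ref{pass}, the variation of $G$ along the orbit is $O(te^{-ct})=O(1)$. As $G-\log(x_1^\lambda x_2)$ is bounded, we have $x_1^\lambda x_2=O(e^{-\lambda t})$ along the orbit, and in particular $e^{-\delta}=O(e^{-\lambda t})$. For $k=1,2$ and $\kappa=\min(k,\lambda)$ we have $x_1^kx_2\le(x_1^\lambda x_2)^{\kappa/\lambda}$ on $S$. Integrating with respect to the time $\tau$ along the orbit, we obtain
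\begin{equation}\label{int}
 \int x_1^kx_2\,d\tau=O\big(te^{-\min(k,\lambda)t}\big).
\end{equation}
The values of $G$ at the two ends of the orbit are
\begin{align*}
 G(e^{-t},1)&=-\lambda t-\lambda\log L_1(1)-q'(0)e^{-t}+O(e^{-2t}),\\
 G(1,e^{-\delta})&=-\delta-\log L_2(1)+O(e^{-\lambda t}).
\end{align*}
Their difference is bounded by \eqref{int} with $k=1$, which proves the first formula.

Now let $\lambda(\mu_0)>1$. By \eqref{mellin2}, $m$ is smooth on $[0,1]$ and its derivatives are bounded uniformly in $\mu$. By \eqref{mellin} it satisfies $um'+p_0m=p_1$. We correct $G$ to
\[
 K=G-\lambda x_1\big(m(x_2)-m(0)\big),\qquad
 \dot K=\dot G-\lambda x_1\Big(\big(m(x_2)-m(0)\big)P+x_2m'(x_2)Q\Big).
\]
Clearly $\dot K$ still vanishes on $x_2=0$. Near $x_1=0$, with $p_0,p_1,m,m'$ evaluated at $x_2$,
\begin{align*}
 \dot K/Q&=x_1\Big(\lambda p_1-q'(0)p_0-\lambda\big(m-m(0)\big)p_0-\lambda x_2m'\Big)+O(x_1^2)\\
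 &=x_1\big(\lambda m(0)-q'(0)\big)p_0+O(x_1^2).
\end{align*}
Setting $x_2=0$ we see that $\lambda m(0)=q'(0)$, because $p_0(0)\ne0$. Thus $\dot K$ vanishes to second order on $x_1=0$, and so $\dot K=O(x_1^2x_2)$. The values of $K$ at the two ends are
\begin{align*}
 K(e^{-t},1)&=-\lambda t-\lambda\log L_1(1)-\lambda m(1)e^{-t}+O(e^{-2t}),\\
 K(1,e^{-\delta})&=-\delta-\log L_2(1)+O(e^{-\lambda t}),
\end{align*}
and \eqref{int} with $k=2$ gives the second formula.
\end{proof}

The next lemma will allow us to differentiate estimates of this kind.

\begin{lem}\label{interp}
Suppose that $r(t)=O(e^{-\ell t})$ with $\ell>0$, and that $r^{(j)}(t)=O(1)$ for each $j\ge1$. Then $r'$ and $r''$ are $O(e^{-\ell't})$ for every $\ell'<\ell$.
\end{lem}

\begin{proof}
Fix an integer $k\ge3$ and put $h=e^{-\ell t/k}$. By Taylor's formula, for $0\le z\le1$,
\[
 \sum_{j<k}\frac{h^jr^{(j)}(t)}{j!}\,z^j=r(t+hz)+O(h^k)=O(e^{-\ell t}).
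\]
All norms on the polynomials of degree less than $k$ are equivalent, so each coefficient on the left is $O(e^{-\ell t})$. Hence $r'$ and $r''$ are $O(e^{-\ell(1-2/k)t})$, and it suffices to take $k$ large.
\end{proof}

We return to the family \eqref{kol}. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sections parametrised, for $t$ large, by $(1,e^{-t})$, $(e^t,e^t)$ and $(e^{-t},1)$. At the vertex $s_i$ we use the chart in the $i$th row of the following table, in which $f$ and $g$ are evaluated at $(x,y)$.
\[
\begin{array}{c|c|c|c|c|c}
 i&(x_1,x_2)&\text{vector field}&(P,Q)&\lambda&\text{passage}\\ \hline
 1&(y/x,\,1/x)&x_2^nX_\mu&x_2^n\,(g-f,\,-f)&\lambda_1&\Sigma_1\to\Sigma_2\\
 2&(1/y,\,x/y)&x_1^nX_\mu&x_1^n\,(-g,\,f-g)&\lambda_2&\Sigma_2\to\Sigma_3\\
 3&(y,\,x)&-X_\mu&(-g,\,-f)&1/\lambda_3&\Sigma_1\to\Sigma_3
\end{array}
\]
Each row is a system of the form \eqref{saddle}: the sign conditions follow from {\bf H1} for $z>0$, and then from {\bf H2} for $z=0$. In the $i$th row $p_0=h_{i1}$ and $q=h_{i2}$, so that $L_1=L_{i1}$ and $L_2=L_{i2}$. Moreover $M=M_i$ for $i=1,3$. Let $\delta_i$, $\gamma_i$ and $m_i$ be the corresponding $\delta$, $\gamma$ and $m$, and define the displacement function
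\[
 \D(t;\mu)=\lambda_3\big(\delta_3(t)-\delta_2(\delta_1(t))\big).
\]

The orbit through $(1,e^{-t})$ meets $\Sigma_3$ at the parameter $\delta_2(\delta_1(t))$ in forward time and at $\delta_3(t)$ in backward time. A closed orbit meets a transversal at most once, so this orbit is closed if and only if $\D(t;\mu)=0$. By Lemma~\ref{pass}, such closed orbits tend to $\Gamma$ as $t\to\infty$, uniformly in $\mu$. Conversely, a closed orbit near $\Gamma$ lies in the first quadrant and crosses $\Sigma_1$ at a large $t$. Therefore the cyclicity counts the isolated zeros of $\D(\,\cdot\,;\mu)$ for $(t,\mu)$ near $(\infty,\mu_0)$. Likewise, $\Ret(\,\cdot\,;\mu)\equiv\Id$ means that $\D(\,\cdot\,;\mu)\equiv0$.

\begin{theo}\label{disp}
Let $b_2=\lambda_3d_2+d_1\log L_{31}(1)$. There is $\varepsilon>0$ for which the following hold.
\begin{enumerate}[$(a)$]
\item $\D=d_1t+b_2+r_1$, where $r_1$ and $r_1'$ are $O(e^{-\varepsilon t})$.
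\item If $d_1(\mu_0)=0$ and $\lambda_1(\mu_0)>1>\lambda_3(\mu_0)$, then
\[
 \D=d_1t+b_2+b_3e^{-t}+r_2,\qquad b_3=\frac{d_3}{L_{11}(1)L_{31}(1)}+d_1m_1(1),
\]
where $r_2$ and $r_2''$ are $O(e^{-(1+\varepsilon)t})$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $\delta_1(t)=\lambda_1t+O(1)$, the first formula of Proposition~\ref{dulac} gives
\[
 \delta_2(\delta_1(t))=\lambda_2\delta_1(t)+\gamma_2+O\big(te^{-\min(\lambda_1,\lambda_1\lambda_2)t}\big).
\]
Now expand $\delta_1$ and $\delta_3$, by the first formula in case $(a)$ and by the second in case $(b)$. The coefficient of $t$ in $\D$ is $1-\lambda_1\lambda_2\lambda_3=d_1$. The constant term is
\[
 \lambda_3(\gamma_3-\gamma_2-\lambda_2\gamma_1)=\lambda_3d_2+(1-\lambda_1\lambda_2\lambda_3)\log L_{31}(1)=b_2 .
\]
In case $(b)$ the coefficient of $e^{-t}$ is $m_3(1)-\lambda_1\lambda_2\lambda_3\,m_1(1)=b_3$. The remainders are
\[
 r_k=O(te^{-\kappa_kt}),\qquad\kappa_k=\min(k,\lambda_1,\lambda_1\lambda_2,1/\lambda_3),\qquad k=1,2.
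\]
We always have $\kappa_1(\mu_0)>0$. In case $(b)$ we have $\kappa_2(\mu_0)>1$, because $\lambda_1\lambda_2=1/\lambda_3>1$ at $\mu_0$. By Lemma~\ref{pass} and the chain rule, each derivative of $\D$ of positive order is bounded, and so the same is true of $r_k$. Lemma~\ref{interp} completes the proof.
\end{proof}

\begin{obs}\label{sign}
Suppose that $\mu\in U$ and that $d_j(\mu)$ is the first non-zero term of $d_1(\mu),d_2(\mu),d_3(\mu)$, where $j=3$ is allowed only in case $(b)$. Then $\D(t;\mu)$ has the sign of $d_j(\mu)$ for all large $t$. In particular $\Ret(\,\cdot\,;\mu)\not\equiv\Id$.
\end{obs}

It remains to recall what independence means, see \cite[Definition 2.8]{MV22}.

\begin{defi}\label{indep}
Let $V_0=\Lambda$ and $V_j=\{d_1=\dots=d_j=0\}$. The functions $d_1,\dots,d_k$ are \emph{independent} at $\mu_0\in V_k$ if $d_k$ takes both signs on $V_{k-1}$ in every neighbourhood of $\mu_0$ and, for $1\le j<k$, the function $d_j$ takes both signs on $V_{j-1}$ in every neighbourhood of every point of $V_j$.
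\end{defi}

\begin{proof}[Proof of Theorem~\ref{A}]
We first prove the upper bounds. If $d_1(\mu_0)\ne0$ then $\D=d_1t+O(1)$ has no zeros near $(\infty,\mu_0)$, which is $(a)$. In $(c)$ and $(e)$ we may therefore assume that $d_1(\mu_0)=0$. Then $b_2(\mu_0)\ne0$ in $(c)$ and $b_3(\mu_0)\ne0$ in $(e)$. These coefficients are continuous in $\mu$, and Theorem~\ref{disp} gives, respectively,
\[
 t^2(\D/t)'=-b_2+O(te^{-\varepsilon t})\ne0\qquad\text{and}\qquad e^t\D''=b_3+O(e^{-\varepsilon t})\ne0
\]
near $(\infty,\mu_0)$. By Rolle's theorem, $\D$ has there at most one zero in the first case and at most two in the second.

Assertions $(b)$, $(d)$ and $(f)$ are the cases $k=1,2,3$ of one argument. Fix any open neighbourhood $U'\subset U$ of $\mu_0$ and any $T'\ge T$. We show, for $j=k,k-1,\dots,0$, that there exist $\mu\in U'\cap V_j$ and points $T'<t_0<\dots<t_{k-j}$ at which $\D(\,\cdot\,;\mu)$ is non-zero with alternating signs. For $j=k$ take $\mu=\mu_0$, which is possible because $\D(\,\cdot\,;\mu_0)$ is analytic and not identically zero. Suppose that the claim holds for some $j\ge1$. By independence there is $\mu'\in U'\cap V_{j-1}$ such that $d_j(\mu')\,\D(t_{k-j};\mu)<0$, and so close to $\mu$ that the signs at $t_0,\dots,t_{k-j}$ do not change. Remark~\ref{sign} then provides a further point $t_{k-j+1}$ at which $\D(\,\cdot\,;\mu')$ has the sign of $d_j(\mu')$. This proves the claim for $j-1$.

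For $j=0$ we obtain $\mu\in U'$ such that $\D(\,\cdot\,;\mu)$ has at least $k$ zeros beyond $T'$. They are isolated, since this function is analytic and not identically zero. Hence $\Cycl(\Gamma,\mu_0)\ge k$.
\end{proof}

\section{Applications}\label{appl}

We now treat the range \eqref{printed}. As observed in \cite{MV22}, the vertices of $\Gamma$ can be permuted by a projective map. In the coordinates $(\tilde x,\tilde y)=(y/x,1/x)$, the first row of the table is a Kolmogorov family $\tilde X_\mu$ with $(\tilde f,\tilde g)=(P,Q)$, whose $\tilde x$-axis is the line at infinity of $X_\mu$. We mark with a tilde the objects attached to it. Substitution shows that it satisfies {\bf H1} and {\bf H2}, that $(\tilde\lambda_1,\tilde\lambda_2,\tilde\lambda_3)=(\lambda_2,\lambda_3,\lambda_1)$, and that
\[
 (\tilde L_{11},\tilde L_{12},\tilde L_{21},\tilde L_{22},\tilde L_{31},\tilde L_{32})=(L_{21},L_{22},L_{32},L_{31},L_{12},L_{11}).
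\]
Thus $\tilde d_1=d_1$, and $\tilde d_2=\lambda_3d_2$ wherever $d_1=0$. Applying Theorem~\ref{A} to $\tilde X_\mu$ gives the following.

\begin{cory}\label{rot}
If $\lambda_1(\mu_0)<1<\lambda_2(\mu_0)$, and in particular under \eqref{printed}, assertions $(e)$ and $(f)$ hold with $\tilde d_3$ in place of $d_3$.
\end{cory}

A second permutation handles $\lambda_2(\mu_0)<1<\lambda_3(\mu_0)$. The three versions together cover every $\mu_0$ at which $d_1=0$ and no $\lambda_i$ equals $1$. Our last result shows that the change from $d_3$ to $\tilde d_3$ cannot be avoided.

\begin{prop}\label{counter}
Let $w=1+x+y$, $A=2+2x-8y$ and $C=7x-3y-3$. For $\mu=(\nu_1,\dots,\nu_4)\in\R^4$ with $|\nu_1|<\frac12$, consider the family \eqref{kol} with
\[
 f=w^6A,\qquad g=w^6C+AE,\qquad E=\nu_1+\nu_2x+\nu_3x^2y+\nu_4x^3y^2 .
\]
It satisfies {\bf H1}, {\bf H2} and \eqref{printed} at every parameter. The implication in $(e)$ fails at some $\mu_0$, and so does the implication in $(f)$.
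\end{prop}

\begin{proof}
We have $f(z,0)=2(1+z)^7$, $g(0,z)=-3(1+z)^7+\nu_1(2-8z)$ and $f_7-g_7=-5(x+y)^7$. Moreover $(\lambda_1,\lambda_2,\lambda_3)=(\frac25,\frac53,\frac32-\nu_1)$. This proves the first assertion and gives $d_1=\frac23\nu_1$. The function $H=x^3y^2/w^{10}$ satisfies
\begin{equation}\label{lyap}
 X_\mu(\log H)=(gA-fC)/w=A^2E/w .
\end{equation}
Hence $H$ is a first integral for $\mu=0$. It is injective on $\Sigma_1$, so $\Ret(\,\cdot\,;0)\equiv\Id$. By Remark~\ref{sign}, applied to $X_\mu$ and to $\tilde X_\mu$, we get $d_2(0)=\tilde d_3(0)=0$.

Note that $g/f=C/A+E/w^6$. On $\{\nu_1=0\}$ the only $L_{ij}$ that vary are $L_{11}$ and $L_{31}$, and
\[
 d_2=\lambda_1\lambda_2\,\nu_2\int_0^\infty\frac{dz}{(1+z)^6}=\frac{2}{15}\,\nu_2 .
\]
On $\{\nu_1=\nu_2=0\}$ no $L_{ij}$ depends on $\mu$. There we use that $\hat M$ is linear in $M$ and that, by \eqref{mellin}, $\hat M(\alpha,1)=\int_0^1M(u)u^{-\alpha-1}du$ when $M$ vanishes at $0$ to an order greater than $\alpha$. The functions $M_3$ and $-M_1$ differ from their values at $\mu=0$ by
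\[
 \nu_3\,\frac{u^2L_{31}(u)}{(1+u)^6}\qquad\text{and}\qquad\nu_3\,\frac{u^3L_{11}(u)}{(1+u)^6},
\]
respectively. Since $2>\lambda_3$ and $3>1/\lambda_1$, it follows that $d_3=k(\nu_3-\nu_3^*)$ for some constants $k>0$ and $\nu_3^*$. Next, on the same set,
\[
 \frac{\tilde g}{\tilde f}=\frac1{1-g/f}\qquad\text{and}\qquad
 \frac E{w^6}=\frac{\nu_3\tilde x\tilde y^3+\nu_4\tilde x^2\tilde y}{(1+\tilde x+\tilde y)^6}.
\]
Therefore $\partial_2(\tilde g/\tilde f)(z,0)$ differs from its value at $\mu=0$ by $\nu_4\,z^2(2-8z)^2/\big(25(1+z)^8\big)$. So $\tilde M_3$ and $-\tilde M_1$ change by $\nu_4$ times non-negative functions that vanish at $0$ to orders $2>\tilde\lambda_3$ and $3>1/\tilde\lambda_1$. As before, $\tilde d_3=\tilde k\nu_4$ with $\tilde k>0$.

At $\mu_0=(0,0,\nu_3^*,1)$ the functions $d_1,d_2,d_3$ vanish and are independent, whereas $\tilde d_3\ne0$. Then $\Ret(\,\cdot\,;\mu_0)\not\equiv\Id$ by Remark~\ref{sign}, and $\Cycl(\Gamma,\mu_0)\le2$ by Corollary~\ref{rot}. Thus $(f)$ fails.

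At $\mu_0=(0,0,\nu_3,0)$, with $\nu_3>0$ and $\nu_3\ne\nu_3^*$, we have $d_3\ne0$, whereas $d_1,d_2,\tilde d_3$ vanish and are independent. In the open quadrant \eqref{lyap} is positive except on the line $A=0$, so there are no closed orbits and $\Ret(\,\cdot\,;\mu_0)\not\equiv\Id$. Corollary~\ref{rot} gives $\Cycl(\Gamma,\mu_0)\ge3$. Thus $(e)$ fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} H. N. Alishah, P. Duarte and T. Peixe, \emph{Asymptotic Poincar\'e maps along the edges of polytopes}, arXiv:1411.6227.

\bibitem{Dul} H. Dulac, \emph{Sur les cycles limites}, Bull. Soc. Math. France {\bf 51} (1923), 45--188.

\bibitem{GMM} A. Gasull, V. Ma\~nosa and F. Ma\~nosas, \emph{Stability of certain planar unbounded polycycles}, J. Math. Anal. Appl. {\bf 269} (2002), 332--351.

\bibitem{Ily} Yu. S. Ilyashenko, \emph{Finiteness theorems for limit cycles}, Transl. Math. Monographs {\bf 94}, Amer. Math. Soc., 1991.

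\bibitem{IKS} Yu. Ilyashenko, Yu. Kudryashov and I. Schurov, \emph{Global bifurcations in the two-sphere: a new perspective}, Invent. Math. {\bf 213} (2018), 461--506; arXiv:1506.06797.

\bibitem{MVa} D. Mar\'{\i}n and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: local setting}, J. Differential Equations {\bf 269} (2020), 8425--8467.

\bibitem{MVb} D. Mar\'{\i}n and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: general setting}, J. Differential Equations {\bf 275} (2021), 684--732.

\bibitem{MVc} D. Mar\'{\i}n and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: coefficient properties}, arXiv:2105.09785.

\bibitem{MV22} D. Mar\'{\i}n and J. Villadelprat, \emph{On the cyclicity of Kolmogorov polycycles}, Electron. J. Qual. Theory Differ. Equ. 2022, No. 35, 1--31; arXiv:2203.12972.

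\bibitem{Mou} A. Mourtada, \emph{Cyclicit\'e finie des polycycles hyperboliques de champs de vecteurs du plan. Mise sous forme normale}, Lecture Notes in Math. {\bf 1455}, Springer, 1990, 272--314.

\bibitem{QS} L. Queiroz Arakaki and P. Santana, \emph{On the cyclicity of persistent hyperbolic polycycles}, arXiv:2504.07225.

\bibitem{Rou} R. Roussarie, \emph{Bifurcations of planar vector fields and Hilbert's sixteenth problem}, Progress in Mathematics {\bf 164}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
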